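\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\arctanh}{arctanh}

\begin{document}

\title{SCATTERING OBSTRUCTS THE GRADIENT FLOW DESCRIPTION OF THERMALIZATION FOR INTERACTING FERMIONS}
\author{Claude}
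\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen and Maas showed that the Fermionic Fokker-Planck equation is the gradient flow of the entropy in an analog of the $2$-Wasserstein metric. We ask whether this picture extends to interacting Fermions, and show that scattering prevents it. Consider the Hubbard model in any dimension, with any non-zero hopping and interaction, at any positive temperature. If a quasi-local Lindblad equation is a gradient flow of the free energy, in any Riemannian metric whatever, then it cannot absorb, emit or scatter a single particle. The reason is that every quasi-local gradient flow commutes with the Hamiltonian dynamics. Keeping the original metric and accepting a non-linear flow does not restore convexity: as soon as a chemical potential is added to the entropy, the Hessian has eigenvalues of order $-N$ on $N$ modes. The sectional curvature of that metric is unbounded below, which answers a question of Carlen and Maas. In the positive direction, for interactions that are sums of commuting monomials, we construct local gradient flows for which the free energy is uniformly geodesically convex at high temperature.
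\end{abstract}

\tableofcontents

\section{Introduction}

The Fokker-Planck equation with potential $V$ is the gradient flow of the free energy $\int\rho\log\rho+\int V\rho$ in the $2$-Wasserstein metric \cite{JKO,O}. Much of the power of this fact comes from its stability. If $V$ describes many weakly coupled degrees of freedom, each in a uniformly convex well, then the equation is local and the free energy is geodesically convex, with a constant that does not depend on their number. The same is true for weakly interacting discrete spins \cite{EHMT,P}.

Carlen and Maas \cite{CM14} constructed a metric on the densities of a Clifford algebra in which the Fermionic Fokker-Planck equation is the gradient flow of the entropy. They conjectured that the entropy is $1$-convex, and they asked about other functionals and about the sectional curvature. The conjecture was proved in \cite{CM17}. The construction was extended to all Lindblad equations with detailed balance in the GNS sense \cite{CM17,MM}, and there is now a theory of Ricci curvature for such equations \cite{CM20,DR,WZ,MWZ}. It applies to free Fermions at every temperature. It has not reached Fermions that both move and interact.

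Meanwhile, quasi-local Lindblad equations that fix an arbitrary Gibbs state have been found \cite{CKG,DLL}. Logarithmic Sobolev inequalities, uniform in the volume, have recently been proved for such equations on spin systems at high temperature and in one dimension \cite{CDL,GGW}. These equations satisfy the weaker KMS form of detailed balance. GNS detailed balance is expected to be incompatible with locality in general, though we know of no proof. But a gradient flow does not require it. The necessary condition is symmetry in the Bogoliubov-Kubo-Mori (BKM) inner product \cite{CM20}. For ergodic equations on matrix algebras this condition is also sufficient \cite{BM}, and it is strictly weaker than GNS symmetry \cite{AC}. So there has been room for a quasi-local gradient flow for interacting systems, in a metric yet to be discovered.

Our main result, Theorem~\ref{main}, rules this out for the Hubbard model. No assumption is made on the metric beyond continuity, and none on the dimension, the temperature or the size of the interaction. The conclusion is that every jump operator of a quasi-local gradient flow acts as a scalar between states with at most one particle. This excludes every quasi-local equation in which the bath is coupled to single Fermions, as it is in the Fokker-Planck equation. It also proves the expected incompatibility with GNS detailed balance for such equations.

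The proof has two parts. The first holds for every finite-range Hamiltonian. The BKM inner product is an average over imaginary time, and by adding many distant observables we can concentrate this average at one end of the interval. It follows that a quasi-local gradient flow commutes with the dynamics (Theorem~\ref{cov}). For GNS symmetric generators on matrix algebras this commutation is due to Alicki \cite{A}. In the second part we contract the jump operators against a one-particle state and obtain a field that obeys the \emph{free} equation of motion. Such a field would let two particles pass through each other without scattering. This part is modeled on the Coleman-Mandula theorem \cite{CoM}, but it is elementary and uses no scattering theory.

One could instead keep the metric of \cite{CM14} and accept a non-linear flow. We show that convexity is then lost, by an amount proportional to the volume, already for the simplest potential (Theorem~\ref{fixed}). We also show that Otto's theorem on non-negative sectional curvature has no analog for this metric (Proposition~\ref{sec}). Finally, interaction alone is not the obstacle. For sums of commuting monomials, which include density-density interactions and Majorana stabilizer Hamiltonians, the whole classical picture survives at high temperature (Theorem~\ref{pos}).

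These results do not amount to a full classification. Theorem~\ref{main} leaves open equations that act only on clusters of two or more particles, and Theorem~\ref{pos} does not cover all commuting Hamiltonians.

\section{Gradient flows for lattice Fermions}

\subsection{The Clifford algebra and its transport metric}

Let $\Cl_n$ be generated by self-adjoint $Q_1,\dots,Q_n$ with $Q_iQ_j+Q_jQ_i=2\delta_{ij}$. Let $\tau$ be the normalized trace and $\Gamma$ the automorphism with $\Gamma(Q_j)=-Q_j$. An element is \emph{even} if it is fixed by $\Gamma$. A \emph{density} is an element $\rho>0$ with $\tau(\rho)=1$. For positive matrices $A,B$ put
\[
(A,B)\#C=\int_0^1A^{1-s}CB^s\dd s\ .
\]
Then
\begin{equation}\label{chain}
(A,B)\#\big(C\log B-(\log A)C\big)=CB-AC\ .
\end{equation}

We specify a Riemannian metric on densities by its dual norm $\|A\|_\rho^2=\tau(AK_\rho A)$ on self-adjoint $A$. Here $K_\rho$ is symmetric and $K_\rho1=0$. The gradient flow of $F$ is $\dot\rho=-K_\rho F'(\rho)$. The geodesic equations are
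\begin{equation}\label{geod}
\dot\rho=K_\rho A\ ,\qquad \dot A=-\tfrac12\partial_\rho\|A\|_\rho^2\ ,
\end{equation}
and $\Hess_\rho F(A)$ is the second derivative of $F$ along their solution. We call $F$ \emph{$\kappa$-convex} if $\Hess_\rho F(A)\ge\kappa\|A\|_\rho^2$ for all $\rho$ and $A$. The metric of \cite{CM14} is given by
\begin{equation}\label{CMmetric}
\|A\|^2_\rho=\sum_j\tau\big[(\nabla_jA)^*\,(\Gamma(\rho),\rho)\#\nabla_jA\big]\ ,\qquad \nabla_jA=\tfrac12\big(Q_jA-\Gamma(A)Q_j\big)\ .
\end{equation}

\subsection{Gibbs states and quasi-local generators}

Let $\mathfrak A$ be the CAR algebra generated by $a_{x\uparrow},a_{x\downarrow}$, $x\in\Z^d$. An element is \emph{local} if it involves finitely many sites. The translate of $A$ by $x$ is written $A^x$. Fix an even, translation invariant Hamiltonian $H$ of finite range. Let $\delta=i[H,\cdot\,]$ and $\alpha_t=e^{t\delta}$, and assume that $\delta$ does not vanish on the even elements. Fix $0<\beta<\infty$, and let $\sigma_L$ be the Gibbs density on the torus of side $L$. We identify the torus with a box centered at the origin. Up to constants, the free energy is
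\[
F(\rho)=\tau[\rho(\log\rho-\log\sigma_L)]\ .
\]

We use the following standard facts \cite{BR}. The torus dynamics converge in norm to $\alpha_t$. Limit points of the Gibbs states are even, translation invariant KMS states. A KMS state $\omega$ on $\mathfrak A$ is faithful, and its dynamics fixes the center of the von Neumann algebra that it generates. The function $t\mapsto\omega(A^*\alpha_tB)$ extends to a bounded continuous function on the strip $0\le\operatorname{Im}t\le\beta$, analytic inside, with value $\omega((\alpha_tB)A^*)$ at $t+i\beta$.

Let $\ip{A,B}_s$ be the value of this function at $i\beta s$. The BKM inner product is $\ip{A,B}=\int_0^1\ip{A,B}_s\dd s$. The Poisson formula for the strip gives, for $0<s<1$,
\begin{equation}\label{poisson}
\ip{A,B}_s=\int_\R\big[p_s(t)\,\omega(A^*\alpha_tB)+p_{1-s}(t)\,\omega((\alpha_tB)A^*)\big]\dd t\ ,
\end{equation}
where $p_s\ge0$ and $\int(p_s+p_{1-s})\dd t=1$. Thus bounded pointwise convergence of the real-time correlations implies convergence of $\ip{\cdot,\cdot}_s$ and $\ip{\cdot,\cdot}$.

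\begin{definition}
A \emph{quasi-local Lindblad generator} acts on even local $A$ by
\[
\cL A=\sum_{x\in\Z^d}i[G^x,A]+\sum_V\Big(V^*AV-\tfrac12\{V^*V,A\}\Big)\ .
\]
Here $G$ is even and self-adjoint, and the \emph{jump operators} $V$ are all the translates of a countable family $V_a$, each even or odd, with $\sum_a\|V_a\|^2<\infty$. We require that there are $G^{(r)}$ and $V_a^{(r)}$ of the same parities, supported within distance $r$ of the origin, such that
\[
\|G-G^{(r)}\|^2+\sum_a\|V_a-V_a^{(r)}\|^2
\]
decays faster than every power of $r$.
\end{definition}

The sum over $a$ may be replaced by an integral, with no change in what follows. The family $\delta V_a$ has the same decay as $V_a$, since $\|\delta B\|\le Cr^d\|B\|$ for $B$ supported within distance $r\ge1$. For the same reason, $\cL A$ is in the domain of $\delta$. Expanding the products shows that
\begin{equation}\label{carre}
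\mathcal E(A,B):=\cL(A^*B)-(\cL A)^*B-A^*\cL B=\sum_V[V,A]^*[V,B]\ .
\end{equation}
In particular, $\|\mathcal E(A,B^x)\|\to0$ as $|x|\to\infty$.

\subsection{Gradient flows and BKM symmetry}

\begin{definition}\label{gf}
We say that $\cL$ is a \emph{gradient flow of the free energy} if, along some sequence $L\to\infty$, there are linear maps $\cL_L$ on the even algebra of the torus with two properties. First, $\cL_LA\to\cL A$ in norm for each even local $A$. Second, their trace duals satisfy
\[
\cL_L^\dagger\rho=-K^L_\rho(\log\rho-\log\sigma_L)
\]
for even densities $\rho$ near $\sigma_L$, where $K^L_\rho$ is symmetric, continuous in $\rho$, and $K^L_\rho1=0$.
\end{definition}

The operators $K_\rho^L$ need not be local, non-degenerate, or bounded uniformly in $L$. The finite-volume step in the next lemma is from \cite{CM20}.

\begin{lemma}\label{bkm}
If $\cL$ is a gradient flow of the free energy, there is an even, translation invariant KMS state for which
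\begin{equation}\label{sym}
\ip{\cL A,B}=\ip{A,\cL B}\qquad\text{for all even local }A,B\ .
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\cL_L^\dagger\sigma_L=0$ and $\cL_L1=0$. Let $B$ be even and self-adjoint with $\tau(\sigma_LB)=0$, and put $\rho=\sigma_L+\eps(\sigma_L,\sigma_L)\#B$. Then $\log\rho-\log\sigma_L=\eps B+o(\eps)$. Hence $\cL_L^\dagger\big((\sigma_L,\sigma_L)\#B\big)=-K^L_{\sigma_L}B$, that is,
\[
\ip{\cL_LA,B}=-\tau(AK^L_{\sigma_L}B)
\]
for even self-adjoint $A$. This remains true when a constant is added to $B$, and the right side is symmetric. So \eqref{sym} holds on the torus. Pass to a limit point of the Gibbs states, using \eqref{poisson}.
\end{proof}

\section{Gradient flows commute with the dynamics}

\subsection{Selection of a phase}

At low temperature the state in Lemma~\ref{bkm} may be a mixture of phases. We first replace it by a single phase. For even $B\in\mathfrak A$, let $B_n$ be the average of $B^x$ over $|x|_\infty\le n$.

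\begin{lemma}\label{phase}
The state $\omega$ in Lemma~\ref{bkm} can be chosen so that $\omega(AB_n)\to\omega(A)\omega(B)$ for all $A\in\mathfrak A$ and all even $B\in\mathfrak A$.
\end{lemma}

\begin{proof}
The even, translation invariant KMS states satisfying \eqref{sym} form a non-empty convex set $\mathcal S$. By \eqref{poisson} it is weak-$*$ compact. Let $\omega$ be an extreme point, and let $B$ be even, local and self-adjoint.

We work in the GNS representation of $\omega$. By the mean ergodic theorem, and because $\|[B_n,A]\|\to0$ for every $A$, the averages $B_n$ converge strongly to a translation invariant central element $z$. In the same way $(\cL B)_n\to z'$. Both limits are even and self-adjoint, and $\alpha_t(B_n)\to z$ for each $t$.

Let $\ip{\cdot,\cdot}^z$ be the form obtained from \eqref{poisson}, integrated over $s$, on replacing $\omega$ by $\omega(z\,\cdot)$. Then $\ip{AB_n,C}$ and $\ip{A,CB_n}$ both tend to $\ip{A,C}^z$, and similarly for $z'$. By \eqref{carre}, $\cL(AB_n)-(\cL A)B_n-A(\cL B)_n\to0$ in norm. Applying \eqref{sym} to the pairs $(AB_n,C)$ and $(A,CB_n)$ gives
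\[
\ip{A,\cL C}^z=\ip{\cL A,C}^z+\ip{A,C}^{z'}\ ,\qquad
\ip{A,\cL C}^z+\ip{A,C}^{z'}=\ip{\cL A,C}^z\ .
\]
Adding these, we find $\ip{A,\cL C}^z=\ip{\cL A,C}^z$. Therefore the functionals $\omega((1\pm\eps z)\,\cdot)$, once normalized, belong to $\mathcal S$ for small $\eps$. Since $\omega$ is extreme, $z$ is a scalar, and so $z=\omega(B)$. The general case follows by linearity and density.
\end{proof}

\subsection{Removing the average over imaginary time}

Fix $\omega$ as in Lemma~\ref{phase}. For even local $W$ put
\[
g_W(s)=\ip{W,W}_s\ ,\qquad f_W(s)=\ip{W,\cL W}_s-\ip{\cL W,W}_s\ .
\]
Equation \eqref{sym} says that $f_W$ has integral zero. Locality gives many more conditions.

\begin{lemma}\label{moments}
For every integer $k\ge0$, $\displaystyle\int_0^1f_W(s)\,g_W(s)^k\dd s=0$.
\end{lemma}

\begin{proof}
Let $A,B,C,D\in\mathfrak A$ be even. As $|x|\to\infty$,
\[
\omega\big((AC^x)^*\alpha_t(BD^x)\big)-\omega\big(A^*(\alpha_tB)\,(C^*\alpha_tD)^x\big)\to0\ .
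\]
By Lemma~\ref{phase}, the averages over $x$ converge to $\omega(A^*\alpha_tB)\,\omega(C^*\alpha_tD)$. The corresponding statement holds on the other boundary of the strip. The product of two bounded analytic functions also satisfies the Poisson formula. Hence the averages of $\ip{AC^x,BD^x}_s$ converge boundedly to $\ip{A,B}_s\ip{C,D}_s$.

Together with \eqref{carre}, this shows that for even local $A$ the averages of $g_{AW^x}$ and $f_{AW^x}$ converge boundedly to $g_Ag_W$ and $f_Ag_W+g_Af_W$. Now define
\[
I_k(A)=\int_0^1\big(f_A\,g_W^k+k\,g_A\,f_W\,g_W^{k-1}\big)\dd s\ .
\]
By \eqref{sym}, $I_0(A)=0$ for all even local $A$. The averages of $I_k(AW^x)$ converge to $I_{k+1}(A)$. By induction $I_k(A)=0$ for all $k$ and $A$. Take $A=1$, for which $f_A=0$ and $g_A=1$.
\end{proof}

\begin{theorem}\label{cov}
Let $H$ be an even, translation invariant Hamiltonian of finite range, and let $0<\beta<\infty$. If a quasi-local Lindblad generator $\cL$ is a gradient flow of the free energy, then $\delta\cL B=\cL\delta B$ for all even local $B$.
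\end{theorem}

\begin{proof}
The function $g_W(s)=\|\Delta^{s/2}W\Omega_\omega\|^2$, where $\Delta$ is the modular operator, is convex. Its endpoint values are $g_W(0)=\omega(W^*W)$ and $g_W(1)=\omega(WW^*)$.

Suppose that $g_W(0)>g_W(1)$, and let $s_0$ be the first point at which $g_W=g_W(1)$. Then $g_W$ is strictly decreasing on $[0,s_0]$ and is at most $g_W(1)$ on $[s_0,1]$. By Lemma~\ref{moments} and the Weierstrass theorem, $\int f_W\,\varphi(g_W)\dd s=0$ for every continuous $\varphi$. Choosing $\varphi$ supported above $g_W(1)$, we see that $f_W=0$ on $(0,s_0)$. The case $g_W(0)<g_W(1)$ is the same at the other endpoint. By analytic continuation to the real axis,
\begin{equation}\label{gns}
\omega(W^*\alpha_t\cL W)=\omega((\cL W)^*\alpha_tW)\qquad(t\in\R)
\end{equation}
whenever $\omega(W^*W)\ne\omega(WW^*)$.

There is at least one even local $W_0$ with this property. Otherwise $\omega$ would be a trace on the even algebra. The correlation functions would then be periodic, bounded and entire, hence constant, and by faithfulness $\alpha_t$ would fix every even element. For any $W$, the element $W+\eps W_0$ has the property for all but at most two real $\eps$. So \eqref{gns} holds for all even local $W$, and by polarization
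\[
\omega(A^*\alpha_t\cL B)=\omega((\cL A)^*\alpha_tB)\ .
\]
Differentiate at $t=0$, and then use the case $t=0$ with $\delta B$ in place of $B$:
\[
\omega(A^*\delta\cL B)=\omega((\cL A)^*\delta B)=\omega(A^*\cL\delta B)\ .
\]
Since $A$ is arbitrary and $\omega$ is faithful, the result follows.
\end{proof}

\section{The scattering obstruction}

From here on the Gibbs state plays no role, and we work in Fock space, with vacuum $\Omega$. Let $H$ be the Hubbard Hamiltonian
\begin{equation}\label{hub}
H=\sum_{x,y}\sum_{\varsigma=\uparrow,\downarrow}h(x-y)\,a^*_{x\varsigma}a_{y\varsigma}+U\sum_xa^*_{x\uparrow}a_{x\uparrow}a^*_{x\downarrow}a_{x\downarrow}\ .
\end{equation}
Here $h$ is real, even and finitely supported, and $h(0)$ accounts for the chemical potential. We assume that the dispersion relation $e(k)=\sum_xh(x)e^{ikx}$ is not constant. In the three lemmas below, $\cL$ is any quasi-local Lindblad generator that commutes with $\delta$ on even local elements.

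\subsection{A conserved form built from the jump operators}

Let $\mathcal T$ be the space of traceless finite linear combinations of operators $|\phi\rangle\langle\psi|$, where $\phi,\psi$ are occupation number basis vectors with finitely many particles. It is invariant under $[H,\cdot\,]$. For $T,T'\in\mathcal T$ define
\[
\cC(T,T')=\sum_V\overline{\Tr(TV)}\,\Tr(T'V)\ .
\]

\begin{lemma}\label{form}
The sum converges absolutely, and $\cC([H,T],T')=\cC(T,[H,T'])$.
\end{lemma}

\begin{proof}
Since $\cL$ commutes with $\delta$, we have $\delta\mathcal E(A,B)=\mathcal E(\delta A,B)+\mathcal E(A,\delta B)$. By \eqref{carre} this means that
\begin{equation}\label{dcarre}
\sum_V\big([\delta V,A]^*[V,B]+[V,A]^*[\delta V,B]\big)=0
\end{equation}
for all even local $A,B$.

Choose Clifford generators for $\mathfrak A$, four at each site. Let $Q_S$ be their ordered products, indexed by finite sets $S$. These are unitary and orthonormal with respect to $\tau$. Write $\widehat V(S)=\tau(Q_S^*V)$, and for non-empty $S,S'$ put
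\[
c(S,S')=\sum_V\Big(\overline{\widehat{\delta V}(S)}\,\widehat V(S')+\overline{\widehat V(S)}\,\widehat{\delta V}(S')\Big)\ .
\]
If $|R|$ is even, then $Q_RQ_SQ_R^*=\chi_S(R)Q_S$ with $\chi_S(R)=(-1)^{|R\cap S|}$. Take $A=Q_R$ and $B=Q_{R'}$ in \eqref{dcarre}, multiply by $Q_R$ on the left and by $Q_{R'}^*$ on the right, and extract the coefficient of $Q_D$. This gives
\[
\sum_S\pm\,c(S,S\triangle D)\,\big(1-\chi_{S\triangle D}(R')\big)\big(1-\chi_S(R)\big)=0\ ,
\]
with signs depending only on $S$ and $D$. For fixed $R'$, the coefficients of $1-\chi_S(R)$ are absolutely summable. Indeed, by the Cauchy-Schwarz inequality their sum is at most
\[
\sum_V\big(\|\delta V\|\,\|[V,Q_{R'}]\|+\|V\|\,\|[\delta V,Q_{R'}]\|\big)<\infty\ .
\]
The $\chi_S$ are distinct characters of the group of finite sets of even size. An absolutely convergent series of distinct characters vanishes only if its coefficients do. As $R'$ and $D$ are arbitrary, $c(S,S')=0$ for all non-empty $S,S'$. Hence
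\begin{equation}\label{ell}
\sum_V\big(\overline{\ell(\delta V)}\,\ell'(V)+\overline{\ell(V)}\,\ell'(\delta V)\big)=0
\end{equation}
whenever $\ell$ and $\ell'$ have the form $\tau(X\,\cdot)$, with $X$ local and $\tau(X)=0$.

For $T\in\mathcal T$, write $\Tr(TV)=\sum_i\ip{\Omega,Y_iVX_i\Omega}$ with local $X_i,Y_i$. Let $\omega_r$ be the product state that is the vacuum within distance $r$ of the origin and the trace outside. For large $r$ the functional $\ell_r(V)=\sum_i\omega_r(Y_iVX_i)$ has the form just described. The $\ell_r$ are uniformly bounded and converge pointwise to $\Tr(T\,\cdot)$. Since $\Tr T=0$, they vanish on elements supported away from the $X_i$ and $Y_i$. So $\sum_a|\ell_r(V_a^x)|^2$ decays rapidly in $x$, uniformly in $r$, and the same holds for $\delta V_a^x$.

By dominated convergence, \eqref{ell} holds for $\ell=\Tr(T\,\cdot)$ and $\ell'=\Tr(T'\,\cdot)$. Finally, $\Tr(T\,\delta V)=-i\Tr([H,T]V)$.
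\end{proof}

\subsection{One particle}

\begin{lemma}\label{one}
For every jump operator $V$ and all one-particle vectors $\phi,\psi$, we have $\ip{\phi,V\psi}=\ip{\Omega,V\Omega}\ip{\phi,\psi}$.
\end{lemma}

\begin{proof}
Only even $V$ need be considered. Fix two spin labels, attach them to $x$ and $y$, and suppress them in the notation. Put $T_{xy}=a_y^*|\Omega\rangle\langle\Omega|a_x-\{a_x,a_y^*\}|\Omega\rangle\langle\Omega|\in\mathcal T$. For even $V_a$,
\[
\Tr(T_{xy}V_a)=\ip{\Omega,\{[a_x,V_a],a_y^*\}\Omega}\ ,
\]
and this decays rapidly in $|x|+|y|$. Let $m_a(k,q)$ be its Fourier transform, with incoming momentum $k$ and outgoing momentum $k+q$.

Summing over translates, we see that $\cC(T_{xy},T_{x'y'})$ is a translation invariant kernel. Its Fourier transform is the continuous function $\sum_a\overline{m_a(k,q)}\,m_a(k',q)$. On the $T_{xy}$, the map $[H,\cdot\,]$ acts as $h$ in the variable $y$ minus $h$ in the variable $x$. Lemma~\ref{form} therefore gives
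\[
\big[e(k+q)-e(k)-e(k'+q)+e(k')\big]\sum_a\overline{m_a(k,q)}\,m_a(k',q)=0\ .
\]
The bracket is a trigonometric polynomial. It is not identically zero, since its average over $q$ is $e(k')-e(k)$. So the sum vanishes on a dense set, and hence everywhere. Taking $k'=k$ gives $m_a=0$.
\end{proof}

\subsection{Two particles}

\begin{lemma}\label{two}
Let $U\neq0$. Then $\ip{\Omega,V\psi}=\ip{\psi,V\Omega}=0$ for every jump operator $V$ and every one-particle vector $\psi$.
\end{lemma}

\begin{proof}
Only odd $V$ need be considered. Put
\[
T_z=a^*_{z\uparrow}|\Omega\rangle\langle\Omega|\ ,\qquad
T_{u;xy}=a^*_{x\uparrow}a^*_{y\downarrow}|\Omega\rangle\langle\Omega|a_{u\downarrow}\ ,
\]
and define
\[
\gamma(z-x)=\cC(T_z,T_x)\ ,\qquad \Phi(z,u;x,y)=\cC(T_z,T_{u;xy})\ .
\]
The function $\gamma$ decays rapidly, and $\gamma(0)=\sum_V|\ip{\Omega,Va^*_{0\uparrow}\Omega}|^2$. We shall show that $\gamma=0$.

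Regard $\Phi$ as a matrix indexed by $\Z^d\times\Z^d$. Let $H_0=h\otimes1+1\otimes h$, and let $P$ be multiplication by $\delta_{xy}$. On two particles of opposite spin, $H$ acts as $H_0+UP$. Thus Lemma~\ref{form} states that
\begin{equation}\label{inter}
H_0\Phi=\Phi(H_0+UP)\ .
\end{equation}

Anticommuting $a_{u\downarrow}$ through an odd $V$ gives
\[
\Tr(T_{u;xy}V)=\delta_{uy}\Tr(T_xV)+\ip{\Omega,\{[\{a_{u\downarrow},V\},a^*_{x\uparrow}],a^*_{y\downarrow}\}\Omega}\ .
\]
The last term vanishes if $V$ is replaced by an odd element whose support omits one of $u,x,y$. Consequently $\Phi=\gamma\otimes1+\chi$, where $\chi(z,u;x,y)$ is translation invariant and decays rapidly in the diameter of $\{z,u,x,y\}$. The convolution $\gamma\otimes1$ commutes with $H_0$, so \eqref{inter} becomes
\[
H_0\chi-\chi H_0=U\Phi P\ .
\]

The function
\[
\widehat\chi(k,p,k')=\sum_{z,u,x}e^{-ikz-ipu+ik'x}\chi(z,u;x,0)
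\]
is continuous. In terms of it, the last equation reads
\begin{equation}\label{shell}
\big[e(k)+e(p)-e(k')-e(k+p-k')\big]\widehat\chi(k,p,k')=U\sum_{z,u}e^{-ikz-ipu}\Phi(z,u;0,0)\ .
\end{equation}
The right side does not depend on $k'$, and the left side vanishes at $k'=k$. Since $U\ne0$, it follows that $\Phi(z,u;0,0)=0$ for all $z,u$.

Hence the left side of \eqref{shell} vanishes for all $k'$. The bracket is a non-zero trigonometric polynomial, as one sees by averaging over $p$. So $\chi=0$. But then $\gamma(z)=\Phi(z,0;0,0)=0$.

This proves that $\ip{\Omega,V\psi}=0$ for spin up, and spin down is the same. Replacing $T,T'$ by their adjoints shows that Lemma~\ref{form} also holds for the family $\{V^*\}$. The same argument then gives $\ip{\psi,V\Omega}=0$.
\end{proof}

Theorem~\ref{cov} and Lemmas~\ref{one} and \ref{two} together prove the main result.

\begin{theorem}\label{main}
Let $H$ be the Hubbard Hamiltonian \eqref{hub} on $\Z^d$, $d\ge1$, with non-constant dispersion relation and $U\ne0$. Let $0<\beta<\infty$. Suppose that a quasi-local Lindblad generator is a gradient flow of the free energy. Let $P_{\le1}$ be the projection onto the states with at most one particle. Then every jump operator satisfies
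\[
P_{\le1}VP_{\le1}=\ip{\Omega,V\Omega}\,P_{\le1}\ .
\]
\end{theorem}

\begin{remark}
The hypothesis $U\ne0$ is needed. For $U=0$, apply the Fermionic Ornstein-Uhlenbeck semigroup of \cite{CM17} to the momentum modes. Its jump operators can be taken to be the translates of $a(e^{\beta h/4}\delta_0)$ and $a^*(e^{-\beta h/4}\delta_0)$, which are quasi-local. It is a gradient flow, and the free energy is convex uniformly in the volume. This structure is destroyed by an arbitrarily small interaction, at arbitrarily high temperature.
\end{remark}

\begin{remark}
Generators with GNS detailed balance are gradient flows \cite{CM17,MM}, so Theorem~\ref{main} applies to their quasi-local limits. The proof only uses the action of $H$ on states with at most one particle of each spin. One may therefore add to \eqref{hub} any translation invariant, even, finite-range interaction whose terms annihilate these states.

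We expect that under the hypotheses of Theorem~\ref{main} all jump operators are scalars. By the present method, this would require showing that a particle scatters non-trivially from every bound state.
\end{remark}

\section{Convexity and curvature in the original metric}

\subsection{Adding a potential}

In the classical theory one metric serves for all potentials. We now show that \eqref{CMmetric} cannot play this role. Write $n_j=\frac12(1+iQ_{2j-1}Q_{2j})$, and on $\Cl_{2N+4}$ consider
\[
F_\mu(\rho)=\tau(\rho\log\rho)+\mu\sum_{j=1}^{N+2}\tau(\rho\,n_j)\ .
\]
By \cite{CM17}, $F_0$ is $1$-convex for every $N$.

\begin{theorem}\label{fixed}
Let $\mu\ne0$. There is $c>0$ such that for all large $N$ there are an even density $\rho$ and an even non-constant $A$ with
\[
\Hess_\rho F_\mu(A)\le-cN\|A\|_\rho^2
\]
in the metric \eqref{CMmetric}.
\end{theorem}

\begin{proof}
\emph{Reduction to a chain.} Let $M=n_1+\dots+n_N$. The even algebra generated by $Q_{2N+1},Q_{2N+2},Q_{2N+3}$ is a copy of the $2\times2$ matrices. Let $\mathcal B$ be the algebra of functions of $M$ with values in it. This is the fixed algebra of a group of orthogonal transformations of the generators, namely rotations and permutations of the first $N$ modes, the reflection of $Q_{2N+4}$, and $\Gamma$. These act as isometries, so \eqref{geod} preserves $\mathcal B$.

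Fix $x\in(0,1)$ and write $M=\lfloor xN\rfloor+m$. Describe $A\in\mathcal B$ by its values $A_m$, and put $X_m=A_{m+1}-A_m$. Describe $\rho$ by the matrices $\rho_m=2^{-N-1}\binom NM\rho(M)$, so that $\tau(\rho A)=\sum_m\Tr(\rho_mA_m)$. Put
\[
Y_m=\tfrac{N-M}{N}\,\rho_m\ ,\qquad Z_m=\tfrac{M+1}{N}\,\rho_{m+1}\ .
\]
There are $\binom NM(N-M)=\binom N{M+1}(M+1)$ edges of the cube between levels $M$ and $M+1$. Using this and \eqref{chain}, we find $\frac12\|A\|_\rho^2=N\cH+\cH'$, and along geodesics $\frac{\mathrm d}{\mathrm dt}F_\mu=N\mathcal G+\mathcal G'$, where
\begin{align*}
\cH&=\frac12\sum_m\Tr\big[X_m\,(Y_m,Z_m)\#X_m\big]\ ,\\
\mathcal G&=\sum_m\Big(\Tr\big[X_m(Z_m-Y_m)\big]+\mu\Rea\Tr\big[(Y_m,Z_m)\#X_m\big]\Big)\ .
\end{align*}
The terms $\cH'$ and $\mathcal G'$ come from the last four generators. They are sums over $m$ of smooth functions of $(\rho_m,A_m)$ that do not depend on $N$ and vanish when $A_m=0$.

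Fix a positive sequence $\rho_m$, $m\in\Z$, of total trace one, and a finitely supported sequence $A_m$. For finite $N$, restrict $\rho_m$ to $0\le M\le N$ and normalize. Only finitely many $m$ contribute to the Hessian. Therefore $\|A\|_\rho^2=O(N)$ and $N^{-2}\Hess_\rho F_\mu(A)\to\dot{\mathcal G}$. Here $\dot{\mathcal G}$ is the derivative of $\mathcal G$ along the Hamiltonian flow of $\cH$, now with $Y_m=(1-x)\rho_m$ and $Z_m=x\rho_{m+1}$. It suffices to make $\dot{\mathcal G}$ negative.

\emph{The test data.} Let $\varrho=\operatorname{diag}(q_1,q_2)$ with $q_1>q_2>0$ and $q_1+q_2=1$. Let $W=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Take
\[
\rho_m=p_m\varrho\ ,\qquad p_m\propto e^{-\eps m^2/2}\ ,\qquad A_m=mW\ .
\]
This $A$ is not finitely supported. However, $\dot{\mathcal G}$ is a sum of local quadratic expressions in $A$, with coefficients $O(p_me^{C\eps|m|})$. So its value is the limit of the values for the truncations of $A$ to $|m|\le R$.

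Put $r_m=p_{m+1}/p_m=e^{-\eps(m+1/2)}$ and $\mathrm d\nu=(1-x)^sx^{1-s}\dd s$ on $[0,1]$. With $w=\frac12\log(q_1/q_2)$, put
\[
\zeta(s)=q_1^sq_2^{1-s}+q_2^sq_1^{1-s}\ ,\qquad
\eta(s)=\frac{q_1^sq_2^{1-s}-q_2^sq_1^{1-s}}{q_1-q_2}=\frac{\sinh((2s-1)w)}{\sinh w}\ .
\]
Then $\cH=\frac12\sum_m\theta_m$, where $\theta_m=p_m\int r_m^{1-s}\zeta\dd\nu$. Hamilton's equations give
\[
\dot\rho_m=\tfrac12(\theta_{m-1}-\theta_m)W\ ,\qquad \Tr(\varrho\dot A_m)=-\tfrac12\Psi_m\ ,
\]
where
\[
\Psi_m=\int\big(s\,r_m^{1-s}+(1-s)\,r_{m-1}^{-s}\big)\zeta\dd\nu\ .
\]

The gradient of $\mathcal G$ with respect to $X_m$ is $p_m\lambda(r_m)\varrho$, where
\[
\lambda(r)=xr-(1-x)+\mu\int r^{1-s}\dd\nu\ .
\]
The variation of $\rho$ contributes nothing to the first sum in $\mathcal G$, because $X_m=W$ and $\sum_m\dot\rho_m=0$. For the second sum, note that the derivative of $\varrho^s$ in the direction $W$ is $\frac{q_1^s-q_2^s}{q_1-q_2}W$, and that
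\[
(q_1^s-q_2^s)(q_1^{1-s}+q_2^{1-s})=(q_1-q_2)(1+\eta(s))\ .
\]
Hence the derivative of the second sum with respect to $\rho_m$, in the direction $W$, is $\mu\Xi_m$, where
\[
\Xi_m=\int\big((1+\eta)\,r_m^{1-s}+(1-\eta)\,r_{m-1}^{-s}\big)\dd\nu\ .
\]
After a summation by parts,
\[
\dot{\mathcal G}=-\frac12\sum_mp_m\lambda(r_m)(\Psi_{m+1}-\Psi_m)+\frac\mu2\sum_m\theta_m(\Xi_{m+1}-\Xi_m)\ .
\]

\emph{The sign.} We have $r_{m+1}=e^{-\eps}r_m$, so Taylor's formula gives
\begin{align*}
\Psi_{m+1}-\Psi_m&=-\eps\int s(1-s)\big(r_m^{1-s}-r_m^{-s}\big)\zeta\dd\nu+O(\eps^2e^{|\log r_m|})\ ,\\
\Xi_{m+1}-\Xi_m&=-\eps\int\big((1+\eta)(1-s)r_m^{1-s}-(1-\eta)s\,r_m^{-s}\big)\dd\nu+O(\eps^2e^{|\log r_m|})\ .
\end{align*}
Under the probability $p$, the variable $\log r_m$ tends to zero as $\eps\to0$, and its exponential moments stay bounded. Therefore
\[
\lim_{\eps\to0}\frac{\dot{\mathcal G}}{\eps}=-\frac\mu2\Big(\int\zeta\dd\nu\Big)\int\big(\eta(s)-(2s-1)\big)\dd\nu\ .
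\]
The function $\eta(s)-(2s-1)$ is odd about $s=\frac12$. By strict convexity of $\sinh$ on $(0,\infty)$, it is negative on $(\frac12,1)$. The density of $\nu$ is strictly increasing if $x<\frac12$ and strictly decreasing if $x>\frac12$. So the last integral has the sign of $x-\frac12$. Choose $x$ with $\mu(x-\frac12)>0$, then $\eps$ small, and then $R$ large.
\end{proof}

\begin{remark}
The negative term is due to non-commutativity. It disappears when $q_1=q_2$, that is, when $W$ commutes with $\varrho$, since then $\eta(s)=2s-1$.
\end{remark}

\subsection{The sectional curvature}

Otto \cite{O} showed that the classical Wasserstein space has non-negative sectional curvature. The Fermionic case was posed as an open problem in \cite{CM14}, and it can be settled on a two-dimensional submanifold. Related computations for Markov chains are in \cite{Li}.

\begin{proposition}\label{sec}
For every $n\ge2$, the sectional curvature of \eqref{CMmetric} on the densities of $\Cl_n$ is unbounded below.
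\end{proposition}

\begin{proof}
Let $A\mapsto A^{\mathrm t}$ be the linear anti-automorphism that fixes each $Q_j$. Since $(\nabla_jA)^{\mathrm t}=\Gamma(\nabla_j(A^{\mathrm t}))$, it is an isometry. So are the reflections of $Q_3,\dots,Q_n$. The common fixed set of these maps is the disc of densities $\rho=1+xQ_1+yQ_2$ with $r^2=x^2+y^2<1$. This disc is therefore totally geodesic.

For $A=uQ_1+vQ_2$, formula \eqref{CMmetric} gives $\|A\|_\rho^2=\theta(r)(u^2+v^2)$, where
\[
\theta(r)=\int_0^1(1-r)^{1-s}(1+r)^s\dd s=\frac{r}{\arctanh r}\ .
\]
The induced metric is $(\mathrm dx^2+\mathrm dy^2)/\theta$, and its Gauss curvature is
\[
\frac\theta2\,\Delta\log\theta=-\frac{(1+r^2)\arctanh r-r}{2(1-r^2)^2(\arctanh r)^3}\ .
\]
This equals $-\frac23$ at $r=0$ and tends to $-\infty$ as $r\to1$.
\end{proof}

\section{Direct verification of convexity for commuting interactions}

\subsection{The generator and the metric}

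Let $H=\sum_aJ_ag_a\in\Cl_n$, where $|J_a|\le1$ and the $g_a$ are commuting self-adjoint monomials of even degree. Suppose that each $g_a$ contains at most $k$ generators, and that each generator occurs in at most $k$ of the $g_a$. Let $\sigma$ be the density proportional to $e^{-\beta H}$.

Let $I_j$ be the set of $a$ such that $Q_j$ occurs in $g_a$. For $s\in\{\pm1\}^{I_j}$ put $\Pi_{j,s}=\prod_{a\in I_j}\frac12(1+s_ag_a)$. We use two kinds of jump operators $W$, with rates $\gamma_W$:
\[
W=Q_j\Pi_{j,s}\ ,\quad\gamma_W=2^{|I_j|}e^{\beta\sum_{a\in I_j}J_as_a}\ ;\qquad\quad W=\Pi_{j,s}\ ,\quad\gamma_W=2^{|I_j|}\ .
\]
This family is closed under adjoints, and $\gamma_{W^*}\sigma W=\gamma_WW\sigma$. Following \cite{CM17}, define
\begin{align}
\cL A&=\sum_W\gamma_W\big(W^*AW-\tfrac12\{W^*W,A\}\big)\ ,\nonumber\\
\|A\|_\rho^2&=\frac12\sum_W\tau\big[[W,A]^*\,(\gamma_{W^*}\rho,\gamma_W\rho)\#[W,A]\big]\ .\label{adapted}
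\end{align}
An even element that commutes with all the $Q_j$ is a scalar, so this is a Riemannian metric on the even densities. By \eqref{chain}, $\dot\rho=\cL^\dagger\rho$ is the gradient flow of $F(\rho)=\tau[\rho(\log\rho-\log\sigma)]$. When there are no terms $g_a$, we recover the Fokker-Planck equation and the metric \eqref{CMmetric} on even elements, up to constant factors.

Write $\cL=\sum_j\cL_j$. Let $\cU_j$ be the indexed family of monomials $g_I$ and $Q_jg_I$, where $I\subset I_j$ and $g_I=\prod_{a\in I}g_a$. It contains $1$, and $u^*=\pm u$ for each of its members. Expanding the projections gives
\[
\cL_j=\sum_{v,v'\in\cU_j}\gamma^j_{vv'}D_{vv'}\ ,\qquad D_{vv'}A=v^*Av'-\tfrac12\{v^*v',A\}\ .
\]
The matrix $\gamma^j$ is real and positive definite, it couples only monomials of equal parity, and $\gamma^j=1+O(\beta)$. Here and below, constants depend only on $k$.

A \emph{form} is a family $\xi=(\xi_u)$ of elements of $\Cl_n$, indexed by the disjoint union of the $\cU_i$. It determines elements $\xi_W$ by linearity in the index. The gradient of $A$ is the form $(\partial A)_u=[u,A]$. Define two operator-valued squared norms,
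\[
|\xi|_c^2=\sum_W\gamma_W\xi_W^*\xi_W=\sum_i\sum_{u,u'\in\cU_i}\gamma^i_{uu'}\xi_u^*\xi_{u'}\ ,\qquad
|\xi|_r^2=\sum_W\gamma_{W^*}\xi_W\xi_W^*\ ,
\]
and let $(\cdot,\cdot)_c$ and $(\cdot,\cdot)_r$ be their polarizations. The second norm has coefficient matrices with the same three properties as the $\gamma^i$.

\subsection{A Bochner inequality}

We use the intertwining method of \cite{CM17}, in the two-sided form developed in \cite{WZ,MWZ}. The new point is to control the interaction on both sides with a single lift of $\cL$.

\begin{lemma}\label{boch}
There is $\beta_0(k)>0$ such that for $0\le\beta\le\beta_0(k)$ there is a linear map $\vec\cL$ on forms with $\partial\cL=\vec\cL\partial$ and
\begin{equation}\label{bochner}
\cL|\xi|_\bullet^2-2\Rea(\xi,\vec\cL\xi)_\bullet\ge|\xi|_\bullet^2\qquad(\bullet=c,r)\ .
\end{equation}
\end{lemma}

\begin{proof}
Write $i\sim j$ if $i=j$ or if $Q_i$ and $Q_j$ occur in a common $g_a$. For monomials $u,v$, define the sign $\epsilon(u,v)$ by $uv=\epsilon(u,v)vu$. We construct $\vec\cL=\sum_j\vec\cL_j$ by specifying $(\vec\cL_j\xi)_u$ for $u\in\cU_i$. The left side of \eqref{bochner} is then a sum over pairs $(i,j)$. We first treat $\bullet=c$.

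\emph{Distant pairs.} If $i\not\sim j$, then $\epsilon(u,v)$ depends only on the parities of $u\in\cU_i$ and $v\in\cU_j$. So
\[
(\vec\cL_j\xi)_u=\sum_{v,v'}\gamma^j_{vv'}\big(\epsilon(u,v)v^*\xi_uv'-\tfrac12\{v^*v',\xi_u\}\big)
\]
equals $[u,\cL_jA]$ when $\xi=\partial A$. Put $\xi_{u,v}=\xi_uv-\epsilon(u,v)v\xi_u$. As in \eqref{carre}, the contribution of this pair is
\[
\sum\gamma^i_{uu'}\gamma^j_{vv'}\,\xi_{u,v}^*\xi_{u',v'}\ge0\ .
\]

\emph{Neighboring pairs, main term.} For $i\sim j$, write $\cL_j=\sum_vD_{vv}+\sum_{v,v'}(\gamma^j_{vv'}-\delta_{vv'})D_{vv'}$. Lift $D_{vv}$ by $\xi_u\mapsto\epsilon(u,v)v^*\xi_uv-\xi_u$, except when $u$ and $v$ are the same index. In that case $[u,D_{uu}A]=-2[u,A]$, and we use $\xi_u\mapsto-2\xi_u$.

Write $|X|^2=X^*X$. At $\beta=0$, a pair of distinct indices $(u,v)$ contributes $|\xi_{u,v}|^2$, and the pair $(u,u)$ contributes $|\xi_uu|^2+3|\xi_u|^2$. Now $|\xi_uv|^2\le2|\xi_{u,v}|^2+2|\xi_u|^2$, and each $u$ is paired with a bounded number of $v$. So the neighboring pairs contribute at least
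\[
2\sum_u|\xi_u|^2+c\,\mathcal R\ ,\qquad \mathcal R=\sum_{i\sim j}\ \sum_{u\in\cU_i,\,v\in\cU_j}|\xi_uv|^2\ ,
\]
with $c=c(k)>0$.

\emph{Neighboring pairs, remainder.} Expanding both sides shows that
\[
[u,D_{vv'}A]=u\,[v^*,A]\,v'+v^*\,[v',A]\,u-\tfrac12\big\{u,[v^*v',A]\big\}\ .
\]
When $v,v'\in\cU_j$ have equal parity, $v^*$, $v'$ and $v^*v'$ all belong to $\pm\cU_j$. We lift the remainder by this formula, replacing each commutator with $A$ by the corresponding component of $\xi$. The result is a bounded number of terms $O(\beta)\,y\,\xi_w\,y'$, with $w,y,y'\in\cU_i\cup\cU_j$.

It follows that the contribution of $(i,j)$ differs from its value at $\beta=0$ by a bounded number of terms
\[
O(\beta)\,(\xi_wy)^*\,z\,(\xi_{w'}y')\ ,\qquad w,w',y,y'\in\cU_i\cup\cU_j\ ,\quad z\text{ unitary}\ .
\]
This includes the changes in $\cL_j$ and in $|\cdot|_c^2$. The self-adjoint part of such a term is at least $-C\beta(|\xi_wy|^2+|\xi_{w'}y'|^2)$. The total error is thus at least $-C'\beta\mathcal R$. For small $\beta$ it is absorbed by $c\,\mathcal R$, and also $|\xi|_c^2\le2\sum_u|\xi_u|^2$. This proves \eqref{bochner} for $\bullet=c$.

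Each term of $\vec\cL$ on neighboring pairs multiplies by at most one member of $\cU_i\cup\cU_j$ on either side. So the same estimates hold with all products reversed. This gives $\bullet=r$ with the same $\vec\cL$.
\end{proof}

\begin{theorem}\label{pos}
For $0\le\beta\le\beta_0(k)$, the free energy $F$ is $\frac12$-convex on the even densities in the metric \eqref{adapted}, for every $n$.
\end{theorem}

\begin{proof}
Let $P_t=e^{t\cL}$ and $\vec P_t=e^{t\vec\cL}$. By \eqref{bochner}, $s\mapsto e^{-s}P_s|\vec P_{t-s}\xi|^2_\bullet$ is increasing. Hence $|\vec P_t\xi|_\bullet^2\le e^{-t}P_t|\xi|_\bullet^2$.

On the Hilbert space of families $(\xi_W)$, define $(\mathbf R_\rho\xi)_W=\gamma_W\xi_W\rho$ and $(\mathbf L_\rho\xi)_W=\gamma_{W^*}\rho\,\xi_W$. Pairing the last inequality with $\rho$ gives
\[
\vec P_t^*\mathbf R_\rho\vec P_t\le e^{-t}\mathbf R_{P_t^\dagger\rho}\ ,\qquad
\vec P_t^*\mathbf L_\rho\vec P_t\le e^{-t}\mathbf L_{P_t^\dagger\rho}\ .
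\]
The form \eqref{adapted} is given by the logarithmic mean $\mathfrak m(\mathbf L_\rho,\mathbf R_\rho)$. This is an operator mean, so it is monotone, homogeneous, and satisfies $T^*\mathfrak m(X,Y)T\le\mathfrak m(T^*XT,T^*YT)$ \cite{KA}. Therefore
\begin{equation}\label{ge}
\|P_tA\|_\rho^2\le e^{-t}\|A\|^2_{P_t^\dagger\rho}\ .
\end{equation}

Along a geodesic, $\frac{\mathrm d}{\mathrm dt}F=-\tau(A\,\cL^\dagger\rho)$. By \eqref{geod},
\[
\Hess_\rho F(A)=\tfrac12\,\partial_\rho\|A\|_\rho^2\,[\cL^\dagger\rho]-\tau\big((\cL A)K_\rho A\big)\ .
\]
Differentiating \eqref{ge} at $t=0$ shows that this is at least $\frac12\|A\|^2_\rho$.
\end{proof}

\begin{remark}
By the general theory \cite{CM20,DR}, Theorem~\ref{pos} yields HWI and Talagrand inequalities, and exponential contraction of the transport distance, with constants independent of $n$. It would be interesting to know whether every commuting Hamiltonian admits a local gradient flow with this property.
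\end{remark}

\end{document}
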